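\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Free boundaries and time-periodic advection]
{Long time behavior of a Fisher-KPP equation with free boundaries and
time-periodic advection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Lou and Zhou classified the long time behavior of the solutions of
$u_t=u_{xx}-\beta(t)u_x+f(t,u)$ between two Stefan boundaries, for time-periodic
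$\beta$ and $f$ of Fisher-KPP type. They found a dichotomy for small advection, a
trichotomy for medium-sized advection and vanishing for large advection, and they
showed that (virtual) spreading solutions converge to periodic semi-waves. We give
a short proof of all four theorems, including the construction of the semi-waves
and of the critical advection. Every vanishing statement comes from one identity
for the moments $\int e^{\lambda x}u\,dx$, and every rigidity statement comes from
one touching lemma. The proof uses no periodic eigenvalue problem, no traveling
wave on the whole line, no logarithmic correction and no zero number. It also
removes the extra hypothesis from the theorem on large advection.
\end{abstract}

\subjclass[2020]{35K57, 35R35, 35B40}
\keywords{Fisher-KPP equation, free boundary problem, time-periodic advection,
semi-wave, exponential moment}
\maketitle

\section{Introduction}

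In the model $u_t=u_{xx}+u(1-u)$ of Fisher \cite{Fisher} and Kolmogorov, Petrovski
and Piskunov \cite{KPP}, every nontrivial population eventually fills the line
\cite{AW}. Du and Lin \cite{DuLin} observed that this fails when the habitat is an
interval whose ends obey the Stefan law: a small population may then die out. We
are concerned with the version of their model that includes seasons and a drift,
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t=u_{xx}-\beta(t)u_x+f(t,u), & g(t)<x<h(t),\ t>0,\\
u(t,g(t))=0,\quad g'(t)=-\mu(t)u_x(t,g(t)), & t>0,\\
u(t,h(t))=0,\quad h'(t)=-\mu(t)u_x(t,h(t)), & t>0,\\
-g(0)=h(0)=h_0,\quad u(0,x)=u_0(x), & |x|\le h_0.
\end{array}
\right.
\tag{$P$}
\end{equation}

Fix $T>0$ and $\nu\in(0,1)$. Let $\PP$ be the space of $T$-periodic functions of
class $C^{\nu/2}$. For $p\in\PP$ we write $\bar p$ for the mean and
$\tilde p=p-\bar p$. The functions in $\PP$ with mean zero form $\PP^0$, and the
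positive ones form $\PP_+$. The hypotheses are those of \cite{SLZ}:
\[
(H_0)\qquad
\left\{
\begin{array}{l}
\beta\in\PP,\quad \bar\beta\ge0,\quad \mu\in\PP_+;\\
f\in C^{\nu/2,1+\nu/2}\text{ is $T$-periodic in }t,\quad f(t,0)=0,\quad
a:=f_u(\cdot,0)\in\PP_+;\\
f(t,u)<0\text{ for }u>1,\quad f(t,u)/u\text{ is strictly decreasing in }u>0.
\end{array}
\right.
\]
The equation $u'=f(t,u)$ then has exactly one positive $T$-periodic solution
$P(t)$. For the asymptotic profiles one also assumes
\[
(H_1)\qquad P(t)f_u(t,P(t))-f(t,P(t))<0\quad\text{for all }t.
\]

Without advection, the autonomous problem was treated in \cite{DuLin,DuLou,DMZ} and
the periodic logistic problem by Du, Guo and Peng \cite{DGP}. Recently Du and Ma
\cite{DM}, building on \cite{DMW}, obtained the semi-wave and the sharp profile for
general periodic monostable $f$, still with $\beta\equiv0$. Gu, Lou and Zhou
\cite{GLZ} discovered that constant advection produces three regimes, and Sun, Lou
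and Zhou \cite{SLZ} established these regimes for \eqref{P}. Our purpose is to give
a simpler proof of the results of \cite{SLZ}.

The regimes are determined by two speeds. Put $\bar c:=2\sqrt{\bar a}$. On the whole
line the rear of the population would travel with mean speed
\[
\kappa:=\bar\beta-\bar c .
\]
The right free boundary of a well established population travels with the speed
$r=r(t;\beta)$ of the \emph{periodic semi-wave}, which is the $T$-periodic solution
$(r,U)$ of
\begin{equation}\label{sw}
\left\{
\begin{array}{l}
U_t=U_{zz}+[\beta(t)-r(t)]U_z+f(t,U),\quad U_z>0\qquad (t\in\R,\ z\ge0),\\
U(t,0)=0,\quad U(t,\infty)=P(t),\quad r(t)=\mu(t)U_z(t,0).
\end{array}
\right.
\end{equation}
We show in Section 3 that \eqref{sw} has a unique solution whenever
$\bar\beta>-\bar c$. We also show that for each $\theta\in\PP^0$ the function
$b\mapsto b-\bar c-\ov{r(\cdot\,;b+\theta)}$ is strictly increasing and has a zero
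$B(\theta)>\bar c$. The three regimes are therefore as follows.

\smallskip
{\it Small advection:} $0\le\bar\beta<\bar c$, that is, $\kappa<0$.

{\it Medium-sized advection:} $\bar c\le\bar\beta<B(\tilde\beta)$, that is,
$0\le\kappa<\bar r$.

{\it Large advection:} $\bar\beta\ge B(\tilde\beta)$, that is, $\kappa\ge\bar r$.
\smallskip

Section 2 states the theorems and compares our proof with earlier ones. Section 3
provides two explicit lower solutions, the semi-wave and the number $B(\theta)$. The
classification is proved in Section 4, and the convergence to the semi-wave in
Section 5.

\section{Main Results}

The initial data are taken from
\[
\mathscr X(h_0):=\{\phi\in C^2([-h_0,h_0]):\ \phi(\pm h_0)=0,\ \phi\ge0,\
\phi\not\equiv0\}.
\]
Like \cite{SLZ}, we take for granted the basic theory of \eqref{P}, which follows as
in \cite{DuLin,DuLou}. For $u_0\in\mathscr X(h_0)$ there is a unique global
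classical solution. For $t>0$ it is positive in $(g(t),h(t))$, and $g'(t)<0<h'(t)$.
We extend $u$ by zero outside $[g(t),h(t)]$. If $u_0=\sigma\phi$, then for each $t$
the quantities $h(t)$, $-g(t)$ and $u(t,\cdot)\in L^\infty(\R)$ are continuous and
nondecreasing in $\sigma$. Beyond this we use only Schauder's fixed point theorem
and linear parabolic theory, namely maximum principles and $L^p$ and Schauder
estimates \cite{Lie}.

Let $I_\infty=(g_\infty,h_\infty)$ be the union of the intervals $(g(t),h(t))$. All
limits in the following definitions are taken as $t\to\infty$.
\begin{itemize}
\item \emph{Spreading} means that $I_\infty=\R$ and $u(t,\cdot)-P(t)\to0$ locally
uniformly.
\item \emph{Vanishing} means that $I_\infty$ is bounded and $u(t,\cdot)\to0$
uniformly.
\item \emph{Virtual spreading} means that $g_\infty>-\infty$, $h_\infty=\infty$,
$u(t,\cdot)\to0$ locally uniformly, and $u(t,\cdot+ct)-P(t)\to0$ locally uniformly
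for some $c>0$.
\end{itemize}
The next four statements are Theorems 2.1--2.4 of \cite{SLZ}, except that the third
is proved there under the additional hypothesis $(H_1)$.

\begin{thm}\label{thm:small}
Let $(H_0)$ hold, $0\le\bar\beta<\bar c$ and $\phi\in\mathscr X(h_0)$. There is
$\sigma^*\in[0,\infty]$ such that the solution with $u_0=\sigma\phi$ vanishes for
$0\le\sigma\le\sigma^*$ and spreads for $\sigma>\sigma^*$.
\end{thm}

\begin{thm}\label{thm:medium}
Let $(H_0)$ hold, $\bar c\le\bar\beta<B(\tilde\beta)$ and $\phi\in\mathscr X(h_0)$.
There are $0<\sigma_*\le\sigma^*\le\infty$ such that the solution with
$u_0=\sigma\phi$ behaves as follows.
\begin{itemize}
\item[(i)] For $0\le\sigma<\sigma_*$ it vanishes.
\item[(ii)] For $\sigma>\sigma^*$ it spreads virtually.
\item[(iii)] For $\sigma_*\le\sigma\le\sigma^*$ it satisfies $g_\infty>-\infty$,
$h_\infty=\infty$ and $u(t,\cdot)\to0$ locally uniformly, but it does not spread
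virtually.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:large}
Let $(H_0)$ hold and $\bar\beta\ge B(\tilde\beta)$. Then the solution vanishes for
every $u_0\in\mathscr X(h_0)$.
\end{thm}

When $\bar\beta<\bar c$, let $(l,\wh U)$ be the solution of \eqref{sw} with $-\beta$
in place of $\beta$; this is the leftward semi-wave. Put $R(t)=\int_0^tr$ and
$L(t)=\int_0^tl$, and extend all semi-wave profiles by zero to $z<0$.

\begin{thm}\label{thm:profile}
Let $(H_0)$ and $(H_1)$ hold.
\begin{itemize}
\item[(i)] If $0\le\bar\beta<\bar c$ and the solution spreads, then there are
$H_1,G_1\in\R$ such that, as $t\to\infty$,
\begin{gather}
h(t)-R(t)\to H_1,\qquad h'(t)-r(t)\to0,\label{hlim}\\
g(t)+L(t)\to G_1,\qquad g'(t)+l(t)\to0,\notag\\
\|u(t,\cdot)-U(t,R(t)+H_1-\cdot)\|_{L^\infty([0,h(t)])}\to0,\notag\\
\|u(t,\cdot)-\wh U(t,\cdot+L(t)-G_1)\|_{L^\infty([g(t),0])}\to0.\notag
\end{gather}
\item[(ii)] If $\bar c\le\bar\beta<B(\tilde\beta)$ and the solution spreads
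virtually, then \eqref{hlim} holds for some $H_1\in\R$, and for every
$c_1\in(\bar\beta-\bar c,\bar r)$,
\[
\|u(t,\cdot)-U(t,R(t)+H_1-\cdot)\|_{L^\infty([c_1t,h(t)])}\to0 .
\]
\end{itemize}
\end{thm}

We now indicate where the proof is simpler than the existing one, and what it
borrows.

1. {\it Vanishing.} To bound $g$ for $\bar\beta\ge\bar c$ and $h$ for
$\bar\beta\ge B(\tilde\beta)$, the proof in \cite{SLZ}, following \cite{GLZ}, combines
the tail of the minimal traveling wave, the logarithmic correction estimate of
\cite{HNRR}, and barriers made of periodic eigenfunctions. Further barriers are used
for small data. Here all of this is replaced by one integration by parts,
\eqref{moment}, and the borderline cases need no separate argument. For $\lambda=0$,
\eqref{moment} is the classical mass balance of the Stefan problem. Exponential
moments were used to locate fronts in other Fisher-KPP models by Brunet and Derrida
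\cite{BD} and by Berestycki, Brunet and Derrida \cite{BBD}.

2. {\it Semi-waves.} In \cite{DGP,SLZ,DM} one first develops a theory of the
half-line problem with prescribed speed and then solves for the speed. We obtain
speed and profile together, from a fixed point of a map defined by a linear
equation. An exponential moment then gives the explicit bound
$B(\theta)\le(1+2\max\mu P)\,\bar c$, which does not depend on $\theta$.

3. {\it Rigidity.} Lemma \ref{lem:touch} yields the uniqueness of the semi-wave, the
monotonicity and continuity of its mean speed, and the identification of limit
profiles, for which \cite{SLZ} uses the zero number. The idea of comparing two
semi-waves at a moment when their boundaries touch is from \cite{DGP}, and it is also
used in \cite{SLZ,DMW}. We give it a short proof for arbitrary lower solutions.

4. {\it Spreading.} Two explicit functions of a classical kind replace the compactly
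supported nonlinear waves of \cite{SLZ}. We keep the normalization $u/P$ from
\cite{SLZ}, and the Fife--McLeod barriers \cite{FM} in the form used in
\cite{DMZ,SLZ}. The scheme of Section 5, convergence along a sequence followed by
trapping between barriers, also goes back to \cite{FM}; compare \cite{DMZ,DMW,DM}.

\section{Preliminaries}

From now on $(H_0)$ is assumed, but with $\bar\beta\ge0$ relaxed to
$\bar\beta>-\bar c$. The reflection $x\mapsto-x$ replaces $\beta$ by $-\beta$. So for
$|\bar\beta|<\bar c$, results about the right boundary also apply to the left one.

\subsection{Normalization and comparison}
Put $v=u/P$, $\gamma=\mu P$ and $F(t,v)=[f(t,Pv)-f(t,P)v]/P$, and define
\[
\LL w:=w_t-w_{xx}+\beta(t)w_x,\qquad \NN w:=\LL w-F(t,w).
\]
Then $\NN v=0$ in $(g,h)$, and $v$ satisfies the Stefan conditions with $\gamma$ in
place of $\mu$. The quotient $F(t,s)/s$ is strictly decreasing in $s>0$ and vanishes
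at $s=1$. Its limit at $s=0$ is $a_1:=a-P'/P$, whose mean is $\bar a$. Hence
$F(t,s)\le a_1(t)s$ for $s\ge0$, and
\begin{equation}\label{kpp}
\rho F(t,s)-F(t,\rho s)\ \text{ has the same sign as }\ \rho-1\qquad(\rho,s>0).
\end{equation}
Hypothesis $(H_1)$ says that $F_v(t,1)<0$. By comparison with a solution of
$\eta'=F(t,\eta)$,
\begin{equation}\label{sup}
v\text{ is bounded},\qquad \limsup_{t\to\infty}\ \sup_x v(t,x)\le1 .
\end{equation}
We fix the constants
\[
K:=\max\{|F_v(t,s)|:t\in\R,\ 0\le s\le1\}>0,\qquad M:=1+K+\|\beta\|_\infty .
\]

Consider pairs $(W,\Gamma)$, where $\Gamma\in C^1$ and $W\ge0$ is a $C^{1,2}$ function
on $\{x\le\Gamma(t)\}$ with $W(t,\Gamma(t))=0$. Such a pair is a \emph{lower solution}
if $\NN W\le0$ and $\Gamma'\le-\gamma W_x(t,\Gamma)$. It is an \emph{upper solution}
if both inequalities are reversed. We recall the usual comparison principle
\cite{DuLin,DuLou}.

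\begin{lem}\label{lem:comp}
{\rm(i)} Let $(W,\Gamma)$ be an upper solution for $t\ge t_0$, with
$h(t_0)<\Gamma(t_0)$ and $v\le W$ at $t=t_0$. Then $h<\Gamma$ for $t\ge t_0$.

{\rm(ii)} Let $(W,\Gamma)$ be a lower solution on $[t_0,t_1]$ with
$\Gamma(t_0)<h(t_0)$, and let $X$ be an affine function with $g\le X<\Gamma$ on
$[t_0,t_1]$. Suppose that $W\le v$ on the line $x=X(t)$ and on
$\{t_0\}\times[X(t_0),\Gamma(t_0)]$. Then for $t\in[t_0,t_1]$ we have $\Gamma(t)<h(t)$,
and $W\le v$ on $[X(t),\Gamma(t)]$.
\end{lem}

\begin{proof}
Until $h$ and $\Gamma$ meet, the maximum principle keeps $v$ and $W$ ordered. At a
first meeting time, Hopf's lemma and the Stefan relations would make the boundary that
was ahead strictly faster than the other one. This is impossible.
\end{proof}

\subsection{Lower solutions on bounded intervals}
The first lemma keeps $v$ away from $0$ along a line, and the second lifts a positive
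lower bound towards $1$.

\begin{lem}\label{lem:bump}
Let $J\subset(\bar\beta-\bar c,\bar\beta+\bar c)$ be compact. There are
$\ell,m,\delta>0$ and continuous functions $\varphi_c:\R^2\to[0,\frac12]$, $c\in J$,
such that $\varphi_c=0$ for $|x-ct|\ge\ell$, $\varphi_c(t,ct)\ge m$, and
\[
\NN(\rho\varphi_c)\le-\delta\rho\varphi_c\quad\text{in }\{\varphi_c>0\},
\text{ for every constant }\rho\in(0,1].
\]
Moreover, let $X(t)=x_0+c(t-t_0)$ with $c\in J$. If $[X-\ell,X+\ell]\subset[g,h]$ on
$[t_0,t_1]$ and $v(t_0,\cdot)\ge s>0$ on $[x_0-\ell,x_0+\ell]$, then
\begin{equation}\label{line}
v(t,X(t))\ge m\min\{1,2se^{\delta(t-t_0)}\}\qquad(t_0\le t\le t_1).
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda=(\bar\beta-c)/2$ and $y=x-ct-\int_0^t\tilde\beta$. Choose $k,\delta>0$
such that $\lambda^2+k^2\le\bar a-2\delta$ for all $c\in J$ and
$k|\int_0^t\tilde\beta|\le1$ for all $t$. Define
\[
\varphi_c=\eps\exp\Big(\lambda y+\int_0^t\tilde a_1\Big)\cos ky
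\quad\text{for }|ky|<\pi/2,\qquad \varphi_c=0\quad\text{elsewhere}.
\]
Where $\varphi_c>0$ we have
$\LL\varphi_c=(\tilde a_1+\lambda^2+k^2)\varphi_c\le(a_1-2\delta)\varphi_c$. Since
$F(t,s)\ge(a_1-\delta)s$ for small $s\ge0$, the first assertion holds for small
$\eps$, with $\ell=3/k$. It follows that $\rho(t)\varphi_c$, with
$\rho(t)=\min\{1,2se^{\delta(t-t_0)}\}$, is a subsolution where it is positive.
Comparing a translate of it with $v$ gives \eqref{line}.
\end{proof}

For $s\in(0,1)$ let $\eta_s$ solve $\eta'=\min_tF(t,\eta)$ with $\eta(0)=s$. It
increases to $1$, and under $(H_1)$ it does so exponentially fast.

\begin{lem}\label{lem:ode}
If $v(t_0,\cdot)\ge s$ on $[x_0-d,x_0+d]$, where $0<s<1$, then
\[
v(t_0+\tau,x_0)\ge\eta_s(\tau)-2e^{M\tau-d}\qquad(\tau\ge0).
\]
\end{lem}

\begin{proof}
The interval lies in $(g(t),h(t))$ for all $t\ge t_0$. The function
$\zeta=2e^{M(t-t_0)-d}\cosh(x-x_0)$ satisfies $\LL\zeta\ge K\zeta$, and $\zeta\ge1$
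for $|x-x_0|=d$. So $w=\eta_s(t-t_0)-\zeta$ satisfies $\NN w\le0$ where $w>0$, and it
is negative at the ends of the interval. Hence $w\le v$.
\end{proof}

\subsection{Periodic traveling semi-waves}
With $V=U/P$, problem \eqref{sw} asks for a $T$-periodic pair $(r,V)$ such that
\begin{equation}\label{V}
V_t=V_{zz}+(\beta-r)V_z+F(t,V),\qquad V(t,0)=0,\qquad r=\gamma V_z(t,0),
\end{equation}
together with $V_z>0$ for $z\ge0$ and $V(t,\infty)=1$. The last limit is uniform in
$t$ by Dini's theorem. We call such a pair a semi-wave. For
$W=\rho(t,x)V(t,\Gamma(t)-x)$, direct differentiation gives
\begin{equation}\label{barrier}
\begin{gathered}
\NN W=V\LL\rho+\big[2\rho_x+\rho(\Gamma'-r)\big]V_z
+\big[\rho F(t,V)-F(t,\rho V)\big],\\
-\gamma W_x(t,\Gamma)=\rho(t,\Gamma)\,r .
\end{gathered}
\end{equation}
All our barriers with a free boundary have this form.

\begin{lem}[Touching lemma]\label{lem:touch}
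Let $(r,V)$ be a semi-wave, and let $(W,\Gamma)$ be a lower solution on
$(-\infty,t_0]$ with $0\le W\le1$. If $\Gamma-R$ attains its maximum over
$(-\infty,t_0]$ at $t_0$, then
\[
\Gamma'=r\quad\text{and}\quad W(t,x)=V(t,\Gamma(t)-x)\qquad\text{for }t\le t_0 .
\]
\end{lem}

\begin{proof}
After a translation in $x$ we have $\Gamma\le R$ and $\Gamma(t_0)=R(t_0)$. Put
$\Phi_\eps=V(t,R(t)+\eps-x)$, and fix $\eps>0$ and $t_1\le t_0$. For $x\le\Gamma(t)$
we have $\Phi_\eps\ge s_0:=\min_tV(t,\eps)>0$. By \eqref{kpp} and compactness there is
$\delta>0$ such that
\[
\rho F(t,s)-F(t,\rho s)\ge\delta\qquad\text{for }s_0\le s\le1,\quad
1+\eps\le\rho\le(1+\eps)/s_0 .
\]
Let $\rho(t)=1+\eps+\delta(t_1-t)$, and define $t_2<t_1$ by $\rho(t_2)=(1+\eps)/s_0$.
Then $\NN(\rho\Phi_\eps)\ge-\delta\Phi_\eps+\delta\ge0$ for $t\in[t_2,t_1]$ and
$x\le\Gamma(t)$. Also $\rho\Phi_\eps\ge W$ at $t=t_2$ and on $x=\Gamma(t)$. The maximum
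principle for bounded functions gives $W\le(1+\eps)\Phi_\eps$ at $t=t_1$. Letting
$\eps\to0$, we obtain $W\le\Phi_0$ for all $t\le t_0$.

Both functions vanish at $(t_0,\Gamma(t_0))$. If they were not identical, the strong
maximum principle and Hopf's lemma would give
$\Gamma'\le-\gamma W_x<-\gamma(\Phi_0)_x=r$ at this point. This contradicts the
maximality of $\Gamma-R$ at $t_0$. So $W\equiv\Phi_0$, and $W(t,\Gamma(t))=0$ forces
$\Gamma\equiv R$.
\end{proof}

Suppose that $\Gamma'$ is $T$-periodic with mean at least $\bar r$. Then a maximum
point $t_0$ of $\Gamma-R$ on $[0,T]$ is also a maximum point on $(-\infty,t_0]$, so
the lemma applies. We refer to this as the \emph{periodic case} of the lemma.

\begin{prop}\label{prop:sw}
If $\bar\beta>-\bar c$, there is exactly one semi-wave $(r,V)$. Moreover $r\in\PP_+$
and
\begin{equation}\label{speed}
\bar r+\ov{r/\gamma}\le\bar\beta+\bar c .
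\end{equation}
\end{prop}

\begin{proof}
Given two semi-waves, regard one with the larger mean speed as a lower solution. The
periodic case of Lemma \ref{lem:touch} shows that they coincide.

\smallskip
{\bf Step 1}. \emph{A truncated problem.} The function $\omega(z):=1-e^{-Mz}$
satisfies
\begin{equation}\label{omega}
-\omega''-k\omega'+K\omega\ge K\qquad\text{whenever }k\le\|\beta\|_\infty .
\end{equation}
Fix an integer $n\ge1$. In the Banach space of $T$-periodic functions on
$\R\times[0,n]$ with $V$ and $V_z$ continuous, consider the closed convex set
$S=\{0\le V\le\omega,\ V_z\ge0\}$. For $V\in S$ put $r=\gamma V_z(\cdot,0)$, so that
$0\le r\le M\gamma$. Let $Y$ be the $T$-periodic strong solution of the linear problem
\[
Y_t-Y_{zz}-(\beta-r)Y_z+KY=KV+F(t,V),\qquad Y(t,0)=0,\quad Y(t,n)=\omega(n).
\]
It exists and is unique, because $K>0$ makes the period map a contraction in the
maximum norm. The right-hand side lies in $[0,K]$, so $0\le Y\le\omega$ by
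\eqref{omega}. The right-hand side is also nondecreasing in $z$. So the maximum
principle, applied to $Y(t,z+\eps)-Y(t,z)$ on $[0,n-\eps]$, gives $Y_z\ge0$. Thus
$Y\in S$. By the $L^p$ estimates, $V\mapsto Y$ is continuous and has precompact range.
Schauder's theorem gives a fixed point $V_n$. With $r_n=\gamma(V_n)_z(\cdot,0)$, it
solves \eqref{V} for $0<z<n$.

\smallskip
{\bf Step 2}. \emph{The limit $n\to\infty$.} The $r_n$ are uniformly bounded. By the
local $L^p$ estimates, a subsequence of $V_n$ converges, together with the
$z$-derivatives, locally uniformly in $\R\times[0,\infty)$. The limit $(r,V)$ solves
\eqref{V}, with $0\le V\le1$ and $V_z\ge0$. Taking $p$ large we get $r\in\PP$, so $V$
is classical by the Schauder estimates.

Suppose that $V\equiv0$, so that $r_n\to0$ uniformly. Since $\bar\beta>-\bar c$, there
is $c>0$ with $|c-\bar\beta|<\bar c$. Take $\varphi_c,\ell,m$ from Lemma
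\ref{lem:bump}, and take $n>\ell$ so large that $r_n\le c/2$. Put $R_n=\int_0^tr_n$. In
the strip $R_n(t)-n\le x\le R_n(t)$, $t\le0$, we compare the solution
$V_n(t,R_n(t)-x)$ with $\varphi_c(t,x+\ell)$. The latter vanishes for $x\ge ct$, while
$R_n(t)\ge ct/2$ for $t\le0$. So it vanishes on the right side of the strip, and across
the whole strip for very negative $t$. On the left side it is at most
$\frac12<\omega(n)$. Hence $V_n(0,\ell)\ge\varphi_c(0,0)\ge m$, which contradicts
$V\equiv0$.

Now Hopf's lemma gives $V_z(t,0)>0$, and the strong maximum principle gives $V_z>0$
everywhere. The limit $V(t,\infty)$ is a positive periodic solution of
$\eta'=F(t,\eta)$, so it equals $1$.

\smallskip
{\bf Step 3}. \emph{The bound \eqref{speed}.} Let $\lambda=\bar c/2$ and
$E(t)=\int_0^\infty e^{-\lambda z}V\,dz\in(0,1/\lambda)$. Integration by parts gives
$E'\le-r/\gamma+[\lambda^2+\lambda(\beta-r)+a_1]E$. Hence
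\[
(\ln E)'\le-\lambda r/\gamma+\lambda^2+\lambda(\beta-r)+a_1 .
\]
Averaging over a period and using $\lambda^2+\bar a=\lambda\bar c$, we obtain
\eqref{speed}.
\end{proof}

\subsection{The second critical advection}

\begin{prop}\label{prop:B}
Let $\theta\in\PP^0$. The function $y(b)=b-\bar c-\ov{r(\cdot\,;b+\theta)}$ is
continuous and strictly increasing on $[0,\infty)$. It has a zero $B(\theta)$, and
$\bar c<B(\theta)\le(1+2\max\gamma)\,\bar c$.
\end{prop}

\begin{proof}
Let $b_1<b_2$, and let $(r_i,V_i)$ be the semi-wave for $b_i+\theta$. For the
advection $b_2+\theta$, the pair $(V_1(t,R_1-x),R_1)$ is a lower solution, with strict
inequality in the equation. For the advection $b_1+\theta$, the pair
$(V_2(t,\Gamma-x),\Gamma)$ with $\Gamma=R_2-(b_2-b_1)t$ is a lower solution, with strict
inequality in the Stefan condition. Neither can satisfy the conclusion of Lemma
\ref{lem:touch}. The periodic case of that lemma therefore gives
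\[
\bar r_1<\bar r_2\qquad\text{and}\qquad \bar r_2-(b_2-b_1)<\bar r_1 .
\]
So $y$ is continuous and strictly increasing. Clearly $y(\bar c)<0$. If $y(b)<0$, then
\eqref{speed} gives $(b-\bar c)(1+1/\max\gamma)<b+\bar c$, that is,
$b<(1+2\max\gamma)\bar c$. The assertion follows.
\end{proof}

\section{Long time behavior of the solutions}

For $\lambda\in\R$ put
\[
E(t)=\int_{g(t)}^{h(t)}e^{\lambda x}v(t,x)\,dx,\qquad
D(t)=\int_{g(t)}^{h(t)}e^{\lambda x}\,dx .
\]
Both terms of $D'=e^{\lambda h}h'-e^{\lambda g}g'$ are nonnegative. Integrating by parts
twice and using the Stefan conditions, we find
\begin{equation}\label{moment}
E'+\frac{D'}{\gamma}=(\lambda^2+\lambda\beta)E+\int_g^he^{\lambda x}F(t,v)\,dx .
\end{equation}
We use this identity once with $|\lambda|$ large and once with $\lambda=-\bar c/2$.

\begin{lem}\label{lem:decay}
If $g_\infty$ or $h_\infty$ is finite, then $v(t,\cdot)\to0$ uniformly on bounded sets.
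In particular, the solution vanishes if and only if $I_\infty$ is bounded.
\end{lem}

\begin{proof}
Since $v$ is bounded, $F(t,v)\ge-Cv$. So the right-hand side of \eqref{moment} is at
least $E$ when $|\lambda|$ is large. Take such a $\lambda$, positive if
$h_\infty<\infty$ and negative otherwise. Then $D$ and $E$ are bounded, and
$E\le E'+D'/\min\gamma$ gives $\int_0^\infty E\,dt<\infty$.

For $1\le t-s\le2$, the Gaussian fundamental solution of $\LL w=a_1w$ from $(s,y)$ to
$(t,x)$ is at most $Ce^{\lambda(y-x)}$. By comparison, $v(t,x)\le Ce^{-\lambda x}E(s)$.
Hence $e^{\lambda x}v(t,x)\le C\int_{t-2}^{t-1}E(s)\,ds\to0$.
\end{proof}

\subsection{Small advection}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $\ell$ and $m$ from Lemma \ref{lem:bump} with $J=\{0\}$. The case $\sigma=0$ is
trivial, so let $\sigma>0$. Consider the condition
\begin{equation}\label{wide}
h(t_0)-g(t_0)>2\ell\quad\text{for some }t_0>0 .
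\end{equation}
If it fails, the solution vanishes by Lemma \ref{lem:decay}.

If it holds, let $x_0$ be the midpoint of $[g(t_0),h(t_0)]$. By \eqref{line},
$v(t,x_0)\ge m$ for large $t$, so $I_\infty=\R$ by Lemma \ref{lem:decay}. Now
\eqref{line} shows that on any bounded interval $v(t,\cdot)\ge m$ for all large $t$.
Apply Lemma \ref{lem:ode} with $s=m$, choosing first $\tau$ and then $d$ large.
Together with \eqref{sup} this gives $v\to1$ locally uniformly, so the solution
spreads.

Condition \eqref{wide} is open in $\sigma$ and persists when $\sigma$ increases. So the
set of $\sigma>0$ for which it holds has the form $(\sigma^*,\infty)$.
\end{proof}

\subsection{Boundedness of the free boundaries and large advection}

\begin{lem}\label{lem:van}
Assume $\kappa\ge0$.
\begin{itemize}
\item[(i)] We have $g_\infty>-\infty$, and $v(t,\cdot)\to0$ locally uniformly.
\item[(ii)] If $h(t)-\kappa t$ is bounded above, then the solution vanishes.
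\item[(iii)] There is $\eps_0>0$, independent of the solution, such that vanishing is
equivalent to
\begin{equation}\label{smallmass}
\int_\R e^{\bar c(h(t_0)-x)/2}\,v(t_0,x)\,dx<\eps_0\quad\text{for some }t_0\ge0 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Take $\lambda=-\bar c/2$. The right-hand side of \eqref{moment} is at most $pE$, where
$p=\lambda^2+\lambda\beta+a_1$ is periodic with mean $-\bar c\kappa/2$. Multiply by
$\exp(-\int_{t_0}^tp)$ and integrate. This gives, for all $t_0\ge0$,
\begin{equation}\label{key}
\int_{t_0}^\infty e^{\bar c\kappa(t-t_0)/2}
\Big(e^{-\bar ch/2}\,h'+e^{-\bar cg/2}\,|g'|\Big)\,dt\le C_0E(t_0),
\end{equation}
where $C_0$ depends only on $\tilde p$ and $\gamma$.

Since $\kappa\ge0$ and $g<0$, \eqref{key} shows that $g'$ is integrable. With Lemma
\ref{lem:decay} this proves (i), and it shows that vanishing is equivalent to
$h_\infty<\infty$. If $h-\kappa t$ is bounded above, \eqref{key} shows that $h'$ is
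integrable, which proves (ii). If $h_\infty=\infty$, the left-hand side of \eqref{key}
is at least $(2/\bar c)e^{-\bar ch(t_0)/2}$. So \eqref{smallmass} with
$\eps_0=2/(\bar cC_0)$ implies vanishing. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Here $\kappa\ge\bar r>0$. By Lemma \ref{lem:van}(ii) it suffices to bound $h-R$ from
above. Since $\bar r<\bar\beta$, we can fix $\eps>0$ such that
$2\lambda:=\bar\beta-(1+\eps)\bar r>0$. By \eqref{sup} there is $t_0$ with
$\sup v(t_0,\cdot)<1+\eps$.

Choose a smooth nondecreasing function that equals $0$ near $-\infty$ and $\eps$ on
$[g(t_0),\infty)$. Let $w$ be the bounded solution of $\LL w=0$ in
$(t_0,\infty)\times\R$ with this initial value. By the maximum principle,
\[
0\le w\le\eps,\qquad w_x\ge0,\qquad
w\le C\exp\Big(\lambda^2t+\lambda x-\lambda\int_0^t\beta\Big),
\]
since $\LL$ annihilates the last function. Define $\Gamma$ and $W$ by
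\[
\Gamma'=\big(1+w(t,\Gamma)\big)r,\qquad W=(1+w)V(t,\Gamma(t)-x),
\]
where $\Gamma(t_0)>h(t_0)$ is so large that $v\le W$ at $t=t_0$. By \eqref{barrier} and
\eqref{kpp}, $(W,\Gamma)$ is an upper solution, so $h<\Gamma$. From
$\Gamma'\le(1+\eps)r$ we get $\Gamma(t)-\int_0^t\beta\le C-2\lambda t$. Therefore
$\Gamma'-r=r\,w(t,\Gamma)\le Ce^{-\lambda^2t}$, and $\Gamma-R$ is bounded above.
\end{proof}

\subsection{Medium-sized advection}
We first show that a long plateau of height close to $1$ sustains the front forever.
The next two lemmas are stated so as to cover small advection too, for use in
Section 5.

\begin{lem}\label{lem:plateau}
Let $c\ge0$ and $\kappa<c<\bar r$. There are $\rho_0\in(0,1)$ and $d_0>0$, independent
of the solution, such that $\liminf_{t\to\infty}h(t)/t>c$ whenever
\begin{equation}\label{plateau}
v(t_0,\cdot)>\rho_0\ \text{ on }[x_0-d_0,x_0+d_0]\quad
\text{for some }t_0>0\text{ and }x_0\in\R .
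\end{equation}
\end{lem}

\begin{proof}
By \eqref{speed}, $|c-\bar\beta|<\bar c$. Take $\ell$ and $m$ from Lemma \ref{lem:bump}
with $J=\{c\}$. Fix $\rho\in(\frac12,1)$ with $\rho\bar r>c$, and $C_1\ge0$ with
$\int_s^t(\rho r-c)\ge-C_1$ for all $s\le t$. Choose $\tau$ such that
$\rho_0:=\eta_m(\tau)>\rho$, and then $d$ such that $\rho_0-2e^{M\tau-d}\ge\rho$. Put
$d_0=d+c\tau+\ell+C_1$. Assume \eqref{plateau}, and define for $t\ge t_0$
\[
X(t)=x_0+c(t-t_0),\qquad \Gamma(t)=x_0+d_0+\rho\int_{t_0}^tr,\qquad
W=\rho V(t,\Gamma(t)-x).
\]
Then $\Gamma\ge X+d+c\tau+\ell$ and $\Gamma(t_0)<h(t_0)$. By \eqref{barrier} and
\eqref{kpp}, $(W,\Gamma)$ is a lower solution.

Suppose that $\Gamma$ meets $h$ for the first time at $t_1$. For $t\in[t_0,t_1]$ the
interval $|x-X(t)|\le d+c\tau+\ell$ lies in $[g(t),h(t)]$, because $c\ge0$ and $g$
decreases. So \eqref{line}, applied to the lines parallel to $X$, gives
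\[
v(t,x)\ge m\qquad\text{for }|x-X(t)|\le d+c\tau,\quad t_0\le t\le t_1 .
\]
We now estimate $v(t,X(t))$ by Lemma \ref{lem:ode}. If $t\ge t_0+\tau$ we start at time
$t-\tau$ with $s=m$; otherwise we start at time $t_0$ with $s=\rho_0$. In both cases
\[
v(t,X(t))\ge\rho_0-2e^{M\tau-d}\ge\rho\qquad(t_0\le t\le t_1).
\]
Since $W\le\rho$, Lemma \ref{lem:comp}(ii) gives $\Gamma(t_1)<h(t_1)$, a contradiction.
Hence $h>\Gamma$ for all $t\ge t_0$, and $\liminf h(t)/t\ge\rho\bar r>c$.
\end{proof}

The following is a periodic counterpart of \cite[Lemma 6.5]{DuLou}.

\begin{lem}\label{lem:cone}
Let $|c-\bar\beta|<\bar c$ and
$\limsup_{t\to\infty}g(t)/t<c<\liminf_{t\to\infty}h(t)/t$. Then for some $\eps>0$,
\[
\sup_{|x-ct|\le\eps t}\big(1-v(t,x)\big)_+\to0\qquad(t\to\infty).
\]
Under $(H_1)$ the convergence is exponentially fast.
\end{lem}

\begin{proof}
Choose $\eps$ so that every speed in $J=[c-3\eps,c+3\eps]$ satisfies the hypotheses.
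From some time $t_0$ on, $[c't-\ell,c't+\ell]\subset(g(t),h(t))$ for all $c'\in J$. By
\eqref{line} there is $s\in(0,1)$ such that $v(t,x)\ge s$ whenever $x/t\in J$ and
$t\ge t_0$. Take $\vartheta\in(0,1)$ so small that $M\vartheta<\eps$ and
$[c-2\eps,c+2\eps]\subset(1-\vartheta)J$. For large $t$ and $|x-ct|\le\eps t$, apply
Lemma \ref{lem:ode} from time $(1-\vartheta)t$ with $d=\eps t$. It gives
$v(t,x)\ge\eta_s(\vartheta t)-2e^{(M\vartheta-\eps)t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:medium}]
Here $0\le\kappa<\bar r$. Vanishing is equivalent to \eqref{smallmass}. This condition
is open in $\sigma$, persists when $\sigma$ decreases, and holds with $t_0=0$ for small
$\sigma$. So vanishing occurs exactly for $\sigma\in[0,\sigma_*)$, where
$\sigma_*\in(0,\infty]$.

Fix $c\in(\kappa,\bar r)$. Virtual spreading implies \eqref{plateau} by definition.
Conversely, \eqref{plateau} implies virtual spreading by Lemmas \ref{lem:van}(i),
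\ref{lem:plateau} and \ref{lem:cone} and by \eqref{sup}. Condition \eqref{plateau} is
open in $\sigma$ and persists when $\sigma$ increases. So virtual spreading occurs
exactly for $\sigma\in(\sigma^*,\infty)$, and necessarily $\sigma^*\ge\sigma_*$.

For the remaining $\sigma$, Lemma \ref{lem:van}(i) gives $g_\infty>-\infty$ and the
local decay. Since the solution does not vanish, $h_\infty=\infty$ by Lemma
\ref{lem:decay}.
\end{proof}

\section{Asymptotic profiles of (virtual) spreading solutions}

In this section we assume the hypotheses of Theorem \ref{thm:profile}. Put $c=0$ in
case (i) and $c=c_1$ in case (ii). Then $c\ge0$, $\kappa<c<\bar r$, and \eqref{plateau}
holds. So $\liminf h(t)/t>c$ by Lemma \ref{lem:plateau}. We also have
$\limsup g(t)/t<c$. This is trivial in case (ii), and in case (i) it follows from
Lemma \ref{lem:plateau} by reflection. Lemma \ref{lem:cone} now provides
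$C,\delta,\eps>0$ such that
\begin{equation}\label{exp}
v(t,x)\ge1-Ce^{-\delta t}\qquad\text{for }|x-ct|\le\eps t\text{ and large }t .
\end{equation}
By $(H_1)$, after decreasing $\delta$, there is $q_0\in(0,\frac12)$ such that
$F_v(t,s)\le-\delta$ for $|s-1|\le2q_0$.

\subsection{Boundedness of $h(t)-R(t)$}
Given $t_0$, $x_0$ and $0<|q|\le q_0$, put
\[
p(t)=qe^{-\delta(t-t_0)},\qquad \Gamma_q(t)=x_0+\int_{t_0}^t(r+Np),\qquad
W_q=(1+p)V(t,\Gamma_q(t)-x).
\]
Note that $\Gamma_q-R$ stays within $N|q|/\delta$ of $x_0-R(t_0)$ for $t\ge t_0$.

\begin{lem}\label{lem:FM}
There is $N>0$, independent of $t_0$, $x_0$ and $q$, such that for $t\ge t_0$ the pair
$(W_q,\Gamma_q)$ is an upper solution if $q>0$ and a lower solution if $q<0$.
\end{lem}

\begin{proof}
By \eqref{barrier}, $\Gamma_q'+\gamma(W_q)_x(t,\Gamma_q)=p(N-r)$ and
\[
\NN W_q=p\big[-\delta V+(1+p)NV_z+Z\big],\qquad
Z:=\frac{(1+p)F(t,V)-F(t,(1+p)V)}{p}.
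\]
By \eqref{kpp}, $Z\ge0$. Where $V\ge1-q_0$, the mean value theorem gives
$Z\ge F(t,V)+\delta V\ge\delta V$. Where $V\le1-q_0$, the variable $z$ is bounded, so
$V_z$ has a positive lower bound. Thus both $N-r$ and the square bracket are
nonnegative when $N$ is large.
\end{proof}

Since $c<\bar r$, we can fix $d_1$ such that $d_1+\int_s^t(r-c)>Nq_0/\delta$ for all
$s\le t$.

\begin{lem}\label{lem:trap}
Let $0<q\le q_0$, and let $t_0$ be sufficiently large, depending on $q$. Suppose that
\[
ct_0+d_1\le x_0<h(t_0),\qquad v(t_0,x)\ge(1-q)V(t_0,x_0-x)\quad\text{on }[ct_0,x_0].
\]
Then for all $t\ge t_0$ we have $h(t)>\Gamma_{-q}(t)$, and $v\ge W_{-q}$ on
$[ct,\Gamma_{-q}(t)]$.
\end{lem}

\begin{proof}
The choice of $d_1$ gives $g(t)<ct<\Gamma_{-q}(t)$. Once $Ce^{-\delta t_0}\le q$,
\eqref{exp} gives $v\ge W_{-q}$ on the line $x=ct$. Apply Lemma \ref{lem:comp}(ii).
\end{proof}

By \eqref{sup}, we can choose first $t_0$ and then $x_0>h(t_0)$ so that $v\le W_{q_0}$
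at $t=t_0$. Hence $h-R$ is bounded above. By \eqref{exp}, Lemma \ref{lem:trap} applies
with $q=q_0$, $t_0$ large and $x_0=ct_0+d_1$. We conclude that, with a new constant $C$
and for all large $t$,
\begin{equation}\label{bounds}
|h(t)-R(t)|\le C,\qquad
v(t,x)\ge(1-Ce^{-\delta t})\,V(t,h(t)-C-x)\quad\text{for }x\ge ct .
\end{equation}

\subsection{Convergence to the semi-wave}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Let $H_1:=\limsup_{t\to\infty}[h(t)-R(t)]$, which is finite by \eqref{bounds}.

\smallskip
{\bf Step 1}. \emph{If $t_n\to\infty$ and $h(t_n)-R(t_n)\to H_1$, then}
\begin{equation}\label{seq}
h'(t_n)-r(t_n)\to0,\qquad
\|v(t_n,\cdot)-V(t_n,h(t_n)-\cdot)\|_{L^\infty([ct_n,h(t_n)])}\to0 .
\end{equation}
It is enough to prove this along a subsequence. So we may assume that
$t_n-j_nT\to t_*$ for some integers $j_n$. For $0<z<h(t)-g(t)$, the function
$\hat v(t,z)=v(t,h(t)-z)$ satisfies
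\[
\hat v_t=\hat v_{zz}+(\beta-h')\hat v_z+F(t,\hat v),\qquad
\hat v(t,0)=0,\qquad h'=\gamma\hat v_z(t,0).
\]
Take $A$ so large that $K\hat v+F(t,\hat v)\le KA$ and $\hat v(0,\cdot)\le A\omega$.
Since $h'>0$, \eqref{omega} gives $\hat v\le A\omega$ for all $t$. Hence
$0<h'\le AM\gamma$.

We can now pass to the limit as in Step 2 of the proof of Proposition \ref{prop:sw}.
Along a subsequence, $\hat v(t+j_nT,z)$ and its $z$-derivative converge locally
uniformly in $\R\times[0,\infty)$, and $h(t+j_nT)-R(j_nT)$ converges in
$C^1_{\rm loc}(\R)$ to a function $\Gamma$. In the variable $x=\Gamma(t)-z$, the limit of
$\hat v$ is a classical solution $W$ of $\NN W=0$ with $W(t,\Gamma)=0$ and
$\Gamma'=-\gamma W_x(t,\Gamma)$. By \eqref{sup}, $0\le W\le1$. Moreover
\[
\Gamma(t)-R(t)=\lim_{n\to\infty}(h-R)(t+j_nT)\le H_1,
\]
with equality at $t=t_*$. Lemma \ref{lem:touch} gives $\Gamma'(t_*)=r(t_*)$ and
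$W(t_*,x)=V(t_*,\Gamma(t_*)-x)$.

This proves the first limit in \eqref{seq}, and it proves the second one on
$[h(t_n)-d,h(t_n)]$ for each fixed $d$. On $[ct_n,h(t_n)-d]$ both functions are as
close to $1$ as we wish when $d$ and $n$ are large, by \eqref{sup} and \eqref{bounds}.
So \eqref{seq} holds.

\smallskip
{\bf Step 2}. \emph{Convergence of $h-R$.} Take one sequence as in Step 1, and let
$0<q\le q_0$. For $z\ge0$,
\[
V(t,z+q)-(1-q)V(t,z)\ge q\min_tV(t,q)>0 .
\]
So by \eqref{seq}, Lemma \ref{lem:trap} applies with $t_0=t_n$ and $x_0=h(t_n)-q$ for
all large $n$. Letting $n\to\infty$, we obtain
\[
\liminf_{t\to\infty}\,[h(t)-R(t)]\ge H_1-q-Nq/\delta .
\]
Since $q$ is arbitrary, $h(t)-R(t)\to H_1$.

\smallskip
{\bf Step 3}. \emph{Conclusion.} By Step 2, \eqref{seq} holds for every sequence
$t_n\to\infty$. Since $V$ is uniformly continuous, we may replace $h(t)$ by $R(t)+H_1$
in its argument. Multiplying by $P(t)$ gives all the assertions about the right
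boundary, in both cases. In case (i) we apply the same result to the reflected solution
$(u(t,-x),-h,-g)$, whose semi-wave is $(l,\wh U)$. This gives the assertions about the
left boundary.
\end{proof}

\end{document}
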